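\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\def\sD{{\mathfrak D}}
\def\sH{{\mathfrak H}}
\def\sL{{\mathfrak L}}
\def\sM{{\mathfrak M}}
\def\sN{{\mathfrak N}}
\def\dC{{\mathbb C}}
\def\ran{{\rm ran\,}}
\def\dom{{\rm dom\,}}
\def\mul{{\rm mul\,}}
\def\cdom{{\rm \overline{dom}\,}}
\def\cmul{{\rm \overline{mul}\,}}
\def\clos{{\rm clos\,}}
\def\I{{\rm i}}
\def\cA{\overline{A}}
\newcommand{\hplus}{\mathbin{\widehat{+}}}
\DeclareMathOperator{\RE}{\mathfrak{re}}
\DeclareMathOperator{\IM}{\mathfrak{im}}
\renewcommand{\labelenumi}{\rm (\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Operator parts and Cartesian decompositions]
{Operator parts and Cartesian decompositions \\ of linear relations: short proofs}
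\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an arbitrary linear relation in a Hilbert space $\sH$. Hassi, de Snoo, and Szafraniec showed that $A$ has at most one operator part with range orthogonal to $\mul\cA$ and that this part is closable, and they gave five criteria for its existence. Their theorem is proved here in a few lines, without adjoints, sequences, or the canonical decomposition: each criterion says that the graph of $A$ is invariant under one orthogonal projection in $\sH\times\sH$. The canonical decomposition becomes a corollary. A short independent proof is also given of their criterion for the existence of a Cartesian decomposition $A=U+\I V$. It shows that $V$ can be taken to be an operator.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some background}

Linear relations in a Hilbert space $\sH$ are the linear subspaces of $\sH\times\sH$. Such a subspace $A$ is the graph of an operator when its multivalued part $\mul A=\{g;\,\{0,g\}\in A\}$ is trivial. Every closed relation is spanned by $\{0\}\times\mul A$ and a closed operator with range orthogonal to $\mul A$; this is due to R.~Arens \cite{Ar}, see also \cite{Co}. For a relation which is not closed one looks for an operator part with range orthogonal to $\mul\cA$, where $\cA$ is the closure of $A$. The following example, taken from \cite[Example 3.25]{HSS}, shows that there may be none.

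\begin{example}
Let $\sM$ be a dense proper subspace of $\sH$, let $e\notin\sM$, and let
\[
 A=\{\,\{\lambda e,\lambda e+m\};\ \lambda\in\dC,\ m\in\sM\,\}.
\]
Since $\mul\cA=\sH$, an operator part would have to map $e$ to $0$. However, $\{e,0\}\notin A$. Thus the orthogonal projection with kernel $\{0\}\times\mul\cA$ moves the element $\{e,e\}$ out of $A$. It will be seen that this is the only kind of obstruction.
\end{example}

\subsection{Decompositions of relations}

The main result of S.~Hassi, H.S.V.~de~Snoo, and F.H.~Szafraniec \cite[Theorems 3.9 and 3.10]{HSS} settles the existence, uniqueness, and closability of operator parts. It is stated in full as Theorem~\ref{main} below; for a recent application see \cite{ACMM}.

The proof in \cite{HSS} rests on the canonical decomposition of $A$ into a regular and a singular part, which goes back to \cite{Jo}, \cite{Ot} for operators and to \cite{HSSS} for relations. The regular part is $PA$, where $P$ projects onto $(\mul\cA)^\perp$. Its closability is obtained by proving $(PA)^*=A^*P$, computing the domain of this product, and applying the criterion for closability in terms of the adjoint; see \cite[Lemmas 2.3, 2.8, 2.9, and Theorem 3.2]{HSS}. The same adjoint formula is a basic tool in the later treatment \cite{HSeS}. In \cite[Theorem 4.1]{HSSS} a convergent sequence is tested against the elements of $A^*$ instead.

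None of this is needed in the present proof. The relations in the theorem are images of $A$ under the complementary projections $E$ and $I-E$, where $E\{f,g\}=\{f,Pg\}$, or intersections of $A$ with their ranges. Uniqueness follows by applying $E$, the existence criteria are forms of the inclusion $E(A)\subset A$, and closability is read off from the inclusion $E(A)\subset\cA\cap\ran E$.

The ingredients have appeared before. The projection $E$, restricted to $\cA$, serves in \cite[Lemma 5.2]{HSSS} to derive a metric formula, and the corresponding splitting of pairs is used in the proof of \cite[Theorem 3.10]{HSS}. The argument for the closed relation $\cA$ is that of Arens. It occurs in \cite[Proposition 4.4]{HSSS} and in the proof of \cite[Theorem 3.2]{HSS}, in both places after closability has been established through adjoints. The simplification consists in starting from this argument and in treating the theorem as a statement about an invariant subspace.

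The second principal result of \cite{HSS}, Theorem 5.8 there, says that $A=U+\I V$ with symmetric relations $U$ and $V$ precisely when $\dom A\subset\dom A^*$, and it identifies the sum $\RE A+\I\IM A$ built from the real and imaginary parts. Its proof uses Propositions 5.1 and 5.7, Theorem 5.3, and the operator part of $A^*$ from Theorem 3.23 of that paper, and it verifies each identity by two opposite inclusions. In effect, the components there are formed by projecting the values of $A^*$ onto $\cdom A$. Here the same projection is applied to $\IM A$. This makes $V$ an operator, so that the decomposition is the trivial identity $A=(A-\I V)+\I V$. The sum $\RE A+\I\IM A$ is found by adding two cosets.

\subsection{Brief description}

Notation is fixed in Section~2. The main theorem is proved in Subsection~\ref{sub31}, and the remainder of Section~3 derives related results of \cite{HSS} from it. Section~4, which is independent of Section~3, deals with Cartesian decompositions. No result of the papers cited above is used in the proofs.

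\section{Preliminaries}

This section collects the notation and some immediate consequences of the definitions. The Hilbert space $\sH$ is complex, and its inner product is linear in the first entry.

\subsection{Relations and their sums}

Operators are identified with their graphs. The sets of first and of second components of a relation $A$ are $\dom A$ and $\ran A$. Closures are written as $\cA=\clos A$, $\cdom A$, and $\cmul A$. An operator is \textit{closable} if it is contained in a closed operator. For $f\in\dom A$ the set of values
\[
 A(f)=\{\,g;\ \{f,g\}\in A\,\}
\]
is a coset of $\mul A$. If $C$ is a scalar or a bounded operator on $\sH$, then $CA$ stands for $\{\,\{f,Cg\};\ \{f,g\}\in A\,\}$, so that $\dom CA=\dom A$ and $\mul CA=C(\mul A)$.

The \textit{componentwise sum} $A\hplus B$ is the sum of the subspaces $A$ and $B$ of $\sH\times\sH$. The \textit{operatorwise sum} $A+B$ has the domain $\dom A\cap\dom B$ and the values $A(f)+B(f)$. If $T$ is an operator with $\dom T=\dom A$, then $A-T$ arises by translating each coset $A(f)$, and hence
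\begin{equation}\label{shift}
 A=(A-T)+T,\qquad \mul(A-T)=\mul A.
\end{equation}

\subsection{Adjoint relations}

Adjoints play no role in the proof of the main theorem. By definition, $\{f,h\}\in A^*$ means that $(h,k)=(f,l)$ for all $\{k,l\}\in A$. Taking $f=0$ or $k=0$ gives
\begin{equation}\label{perp}
 \mul A^*=(\dom A)^\perp,\qquad \mul A\perp\dom A^*.
\end{equation}
Since $A^{**}=\cA$, one also has $(\mul\cA)^\perp=\cdom A^*$. A relation $S$ is \textit{symmetric} if $S\subset S^*$. By polarization of the form $(g,k)-(f,l)$, where $\{f,g\},\{k,l\}\in S$, this holds if and only if $(g,f)$ is real for all $\{f,g\}\in S$.

\section{Componentwise decompositions of relations}

In this section the existence of an operator part is shown to be an invariance property of the graph.

\subsection{Existence and uniqueness of the operator part}\label{sub31}

For a relation $A$ in $\sH$ let $\sN=\mul\cA$, which is a closed subspace, and let $P$ be the orthogonal projection onto $\sH_A=\sN^\perp$. As in \cite{HSS}, put
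\[
 A_{\rm reg}=PA,\quad A_{\rm sing}=(I-P)A,\quad
 A_{\rm op}=A\cap(\sH\times\sH_A),\quad A_{\rm mul}=\{0\}\times\mul A,
\]
and call $A$ \textit{decomposable} if some relation $B$ satisfies
\begin{equation}\label{dec}
 A=B\hplus A_{\rm mul},\qquad \ran B\subset\sH_A.
\end{equation}

\begin{theorem}[{\cite[Theorems 3.9 and 3.10]{HSS}}]\label{main}
For every relation $A$ in $\sH$, the relations $A_{\rm op}$ and $A_{\rm reg}$ are closable operators. If $B$ satisfies \eqref{dec}, then the sum in \eqref{dec} is direct and $B=A_{\rm op}=A_{\rm reg}$; thus $B$ is unique and is a closable operator. Moreover, each of the following conditions implies the others:
\begin{enumerate}
\item $A$ is decomposable;
\item $\dom A_{\rm op}=\dom A$;
\item $A_{\rm reg}=A_{\rm op}$;
\item $A_{\rm reg}\subset A$;
\item $\ran(I-P)A\subset\mul A$;
\item $A=A_{\rm reg}\hplus A_{\rm mul}$.
\end{enumerate}
\end{theorem}

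\begin{proof}
Let $E$ be the projection $E\{f,g\}=\{f,Pg\}$ in $\sH\times\sH$. Its range is $\sH\times\sH_A$ and its kernel is $\{0\}\times\sN=\cA\cap(\{0\}\times\sH)$. Hence
\[
 A_{\rm reg}=E(A),\qquad A_{\rm op}=A\cap\ran E=A\cap A_{\rm reg},\qquad
 A_{\rm mul}=A\cap\ker E.
\]

\textit{Closability.} As $\ker E\subset\cA$, one has $Ex=x-(I-E)x\in\cA$ for $x\in\cA$. Therefore
\begin{equation}\label{key}
 A_{\rm op}\subset A_{\rm reg}\subset E(\cA)=\cA\cap\ran E.
\end{equation}
The last subspace is closed and meets $\{0\}\times\sH$ in $\ker E\cap\ran E=\{0\}$, so it is a closed operator.

\textit{Uniqueness.} In \eqref{dec} one has $B\subset\ran E$ and $A_{\rm mul}\subset\ker E$. So the sum is direct, and applying $E$ gives $A_{\rm reg}=B\subset A$. Hence also $A_{\rm op}=A\cap A_{\rm reg}=B$. This proves (i) $\Longrightarrow$ (vi), while (vi) $\Longrightarrow$ (iv) is trivial.

(ii) $\Longleftrightarrow$ (iii) $\Longleftrightarrow$ (iv) The operator $A_{\rm reg}$ has the domain $\dom A$, and $A_{\rm op}=A\cap A_{\rm reg}$ is a restriction of it.

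(iv) $\Longleftrightarrow$ (v) These conditions read $E(A)\subset A$ and $(I-E)(A)\subset A$.

(iv), (v) $\Longrightarrow$ (i) Every $x\in A$ is the sum of $Ex\in A_{\rm op}$ and $(I-E)x\in A_{\rm mul}$.
\end{proof}

\begin{remark}
The proof uses only that $P$ is a continuous idempotent with kernel $\mul\cA$. It is therefore valid for relations from one Hausdorff topological vector space to another whenever such a $P$ exists, with $\ran P$ in the role of $\sH_A$.
\end{remark}

\begin{remark}
The decomposition $A=A_{\rm op}\hplus A_{\rm mul}$ is orthogonal with respect to $\sH=\sH_A\oplus\sN$ when $A_{\rm op}$ acts in $\sH_A$. By (ii) this means $\dom A\subset\sH_A$, which by \eqref{perp} is the same as $\mul\cA\subset\mul A^*$. This is the criterion in \cite[Proposition 4.2]{HSS}.
\end{remark}

\subsection{The canonical decomposition}

The result from which Theorem~\ref{main} was originally derived now follows from it, again without adjoints. Note that $A$ and $\cA$ give rise to the same $\sN$, $P$, and $E$. Furthermore, every bounded operator $F$ on $\sH\times\sH$ satisfies $F(A)\subset F(\cA)\subset\clos F(A)$, so that
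\begin{equation}\label{cont}
 \clos F(A)=\clos F(\cA);
\end{equation}
cf. the proof of \cite[Proposition 4.5]{HSSS}.

\begin{corollary}[{\cite[Theorem 4.1]{HSSS}, \cite[Theorem 3.2]{HSS}}]\label{canon}
Every relation $A$ in $\sH$ satisfies $A=A_{\rm reg}+A_{\rm sing}$ and $\mul A_{\rm sing}=\mul A$. Furthermore,
\[
 \clos A_{\rm reg}=(\cA)_{\rm reg}=(\cA)_{\rm op},\qquad
 \clos A_{\rm sing}=\clos(\cA)_{\rm sing}=\cdom A\times\sN.
\]
In particular, $A_{\rm sing}$ is singular, i.e., $\ran A_{\rm sing}\subset\mul(\clos A_{\rm sing})$.
\end{corollary}

\begin{proof}
Since $A_{\rm reg}$ is an operator, $A_{\rm sing}=A-A_{\rm reg}$, and \eqref{shift} gives the first sentence. The formula for $\clos A_{\rm reg}$ follows from \eqref{key} and \eqref{cont} with $F=E$. The relation $(\cA)_{\rm sing}$ contains $\{0\}\times\sN$ and has its range in $\sN$, so it equals $\dom\cA\times\sN$. It remains to use \eqref{cont} with $F\{f,g\}=\{f,(I-P)g\}$.
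\end{proof}

\subsection{Decompositions via the multivalued part}

Let $P_{\rm m}$ be the orthogonal projection onto $(\mul A)^\perp$. Then $A_{\rm m}=P_{\rm m}A$ is an operator with domain $\dom A$, and it provides one more criterion for decomposability.

\begin{corollary}[{\cite[Theorem 3.18]{HSS}}]
A relation $A$ in $\sH$ is decomposable if and only if $A_{\rm m}=A_{\rm op}$. The four conditions
\begin{enumerate}
\item $\cmul A=\sN$;
\item $A_{\rm m}=A_{\rm reg}$;
\item $\ran A_{\rm m}\subset\sH_A$;
\item $A_{\rm m}$ is closable
\end{enumerate}
are equivalent to one another. They are necessary for decomposability, and they are sufficient when $\mul A$ is closed.
\end{corollary}

\begin{proof}
(i) $\Longrightarrow$ (ii) $\Longrightarrow$ (iii), (iv) Condition (i) means $P_{\rm m}=P$, and $A_{\rm reg}$ is closable with range in $\sH_A$.

(iii) or (iv) $\Longrightarrow$ (i) By \eqref{cont}, $\clos A_{\rm m}$ contains $P_{\rm m}\cA$, and hence it contains $\{0\}\times P_{\rm m}\sN$. Here $P_{\rm m}\sN=\sN\ominus\cmul A$, and either condition forces this space to be trivial.

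If $A$ is decomposable, then $A_{\rm mul}=(I-E)(A)$, which by \eqref{cont} is dense in $(I-E)(\cA)=\{0\}\times\sN$. Thus (i) holds and $A_{\rm m}=A_{\rm reg}=A_{\rm op}$. Conversely, $A_{\rm m}=A_{\rm op}$ gives condition (ii) of Theorem~\ref{main}. Finally, if $\mul A$ is closed and (i) holds, then $\mul A=\sN$, which gives condition (v) of that theorem.
\end{proof}

\section{Cartesian decompositions of relations}

In this section a relation is compared with its real and imaginary parts by means of its cosets of values.

\subsection{Real and imaginary parts}

For a relation $A$ in $\sH$ define
\[
 \RE A=\frac{1}{2}(A+A^*),\qquad \IM A=\frac{1}{2\I}(A-A^*),\qquad
 A_\infty=A\hplus(\{0\}\times\mul A^*).
\]
The relations $\RE A$, $\IM A$, and $\RE A\pm\I\IM A$ all have the domain $\sD$ and the multivalued part $\sL$, where
\[
 \sD=\dom A\cap\dom A^*,\qquad \sL=\mul A+\mul A^*.
\]
Note that $\sL\perp\sD$ by \eqref{perp}.

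\begin{lemma}\label{coset}
If $f\in\sD$, $g\in A(f)$, and $h\in A^*(f)$, then
\begin{equation}\label{sum}
 (\RE A+\I\IM A)(f)=g+\sL,\qquad (\RE A-\I\IM A)(f)=h+\sL,
\end{equation}
and all $u\in(\RE A)(f)$ and $v\in(\IM A)(f)$ satisfy
\begin{equation}\label{form}
 (u,f)=\operatorname{Re}(g,f),\qquad (v,f)=\operatorname{Im}(g,f).
\end{equation}
In particular, $\RE A$ and $\IM A$ are symmetric.
\end{lemma}

\begin{proof}
By definition $(\RE A)(f)=(g+h)/2+\sL$ and $(\IM A)(f)=(g-h)/(2\I)+\sL$. This gives \eqref{sum}. It also gives \eqref{form}, because $\sL\perp f$ and $(h,f)=(f,g)$.
\end{proof}

\subsection{Existence of Cartesian decompositions}

A \textit{Cartesian decomposition} of $A$ is a representation $A=U+\I V$ with symmetric relations $U$ and $V$.

\begin{theorem}[{\cite[Theorem 5.8]{HSS}}]\label{cart}
For a relation $A$ in $\sH$ each of the following conditions implies the others:
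\begin{enumerate}
\item $\dom A\subset\dom A^*$;
\item $A$ has a Cartesian decomposition $A=U+\I V$;
\item $A_\infty$ has the Cartesian decomposition $A_\infty=\RE A+\I\IM A$.
\end{enumerate}
In addition, the component $V$ in {\rm (ii)} can be chosen to be an operator.
\end{theorem}

\begin{proof}
(i) $\Longleftrightarrow$ (iii) The relation $A_\infty$ has the domain $\dom A$ and the values $g+\sL$, where $g\in A(f)$. By Lemma~\ref{coset}, (iii) therefore holds precisely when $\sD=\dom A$.

(i) $\Longrightarrow$ (ii) Let $R$ be the orthogonal projection onto $\cdom A$. Since $\sL$ is orthogonal to $\sD=\dom A$, the relation $V=R\IM A$ is an operator on $\dom A$. For $\{f,g\}\in A$ one has $Rf=f$, so \eqref{form} gives
\[
 (Vf,f)=\operatorname{Im}(g,f),\qquad (g-\I Vf,f)=\operatorname{Re}(g,f).
\]
Thus $V$ and $U=A-\I V$ are symmetric, and $A=U+\I V$ by \eqref{shift}.

(ii) $\Longrightarrow$ (i) Let $f\in\dom A$ and choose $u\in U(f)$ and $v\in V(f)$. Any element of $A$ has the form $\{k,u'+\I v'\}$ with $u'\in U(k)$ and $v'\in V(k)$. By symmetry $(u-\I v,k)=(f,u'+\I v')$, so that $\{f,u-\I v\}\in A^*$.
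\end{proof}

The case of equal domains can be read off in the same way.

\begin{corollary}[{\cite[Theorems 5.9 and 5.10]{HSS}}]
For a relation $A$ in $\sH$ each of the following conditions implies the others:
\begin{enumerate}
\item $\dom A=\dom A^*$;
\item $A_\infty=\RE A+\I\IM A$ and $(A^*)_\infty=\RE A-\I\IM A$;
\item $A\subset\RE A+\I\IM A$ and $A^*=\RE A-\I\IM A$;
\item $A$ has a Cartesian decomposition and $A^*=\RE A-\I\IM A$.
\end{enumerate}
Moreover, $A=U+\I V$ and $A^*=U-\I V$ hold with some symmetric $U$ and $V$ if and only if $\dom A=\dom A^*$ and $\mul A=\mul A^*$. In that case one may take $U=\RE A$ and $V=\IM A$.
\end{corollary}

\begin{proof}
By Theorem~\ref{cart} and \eqref{sum}, the first half of each of (ii)--(iv) is equivalent to $\dom A\subset\dom A^*$. Each second half forces $\dom A^*=\sD\subset\dom A$. Conversely, (i) and \eqref{perp} give $\mul A\subset\mul A^{**}=\mul A^*$. Hence $\sL=\mul A^*$ and $(A^*)_\infty=A^*$, and the second halves follow from \eqref{sum}.

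As to the last assertions, $U+\I V$ and $U-\I V$ always have the same domain and the same multivalued part. If, conversely, $A$ and $A^*$ have the same domain and multivalued part, then these are $\sD$ and $\sL$, and \eqref{sum} gives both decompositions.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Ar}
R.~Arens, \textit{Operational calculus of linear relations}, Pacific J. Math. 11 (1961), 9--23.

\bibitem{ACMM}
M.L.~Arias, M.~Contino, A.~Maestripieri, and S.~Marcantognini, \textit{Semiclosed multivalued projections}, arXiv:2308.10816.

\bibitem{Co}
E.A.~Coddington, \textit{Extension theory of formally normal and symmetric subspaces}, Mem. Amer. Math. Soc. 134 (1973).

\bibitem{HSeS}
S.~Hassi, Z.~Sebesty\'en, and H.S.V.~de~Snoo, \textit{Lebesgue type decompositions for linear relations and Ando's uniqueness criterion}, Acta Sci. Math. (Szeged) 84 (2018); arXiv:1801.01392.

\bibitem{HSSS}
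S.~Hassi, Z.~Sebesty\'en, H.S.V.~de~Snoo, and F.H.~Szafraniec, \textit{A canonical decomposition for linear operators and linear relations}, Acta Math. Hungar. 115 (2007); arXiv:math/0611045.

\bibitem{HSS}
S.~Hassi, H.S.V.~de~Snoo, and F.H.~Szafraniec, \textit{Componentwise and Cartesian decompositions of linear relations}, Dissertationes Math. 465 (2009); arXiv:0906.5406.

\bibitem{Jo}
P.E.T.~Jorgensen, \textit{Unbounded operators: perturbations and commutativity problems}, J. Funct. Anal. 39 (1980), 281--307.

\bibitem{Ot}
S.~\^Ota, \textit{On a singular part of an unbounded operator}, Z. Anal. Anwendungen 7 (1987), 15--18.

\end{thebibliography}

\end{document}
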